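\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\CR}{\mathrm{CR}}

\title{Group Evacuation on a Line by Senders and Receivers:\\ A Short Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of mobile agents starts at the origin of a line and must gather at an exit whose position is unknown. Agents that meet can exchange information. In addition, \emph{senders} can transmit wireless messages and \emph{receivers} can hear them, but no agent can do both. Czyzowicz, Killick, Kranakis, Krizanc, Narayanan, Opatrny, Pankratov and Shende proved that the optimal competitive ratio for one sender and one receiver is $3+2\sqrt2$, and that for one sender and several receivers it lies between $2+\sqrt5$ and $5$.

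We give a short, self-contained proof of these results. Both lower bounds come from a single inequality about first-visit times, used along one sequence of points. One more paragraph of the same argument raises $2+\sqrt5\approx4.236$ to $4.7$. We also shorten the analysis of their algorithm for several senders and one receiver, whose competitive ratio is below $5.681319$.
\end{abstract}

\section{Introduction}

In an evacuation problem, the agent that discovers the exit must also get the news to everybody else. How far the agents can afford to spread out therefore depends on how they communicate. On the line, the best competitive ratio is $3$ for fully wireless agents and $9$ for agents that communicate only face-to-face (F2F)~\cite{CGGM}.

Czyzowicz et al.~\cite{CKK} introduced an intermediate model in which each agent's radio works in one direction only. They showed that one sender and one receiver can achieve the ratio $3+2\sqrt2$ and no better. The algorithm takes a few lines to analyze. The difficulty is in the lower bound theorem, which also covers several receivers, and our main purpose is to prove that theorem simply.

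\subsection{Model and preliminaries}

We work in the model of~\cite{CKK}. There are $n_s$ senders and $n_r$ receivers, all at the origin at time $0$, and each moves with speed at most $1$. Co-located agents can exchange messages. A broadcast by a sender is heard at once by every receiver, and there is no other communication at a distance.

An algorithm $\Alg$ assigns to each agent a \emph{search trajectory} $X$, which satisfies $X(0)=0$ and $|X(t)-X(s)|\le|t-s|$. We use the same letter for an agent and its search trajectory. An agent is \emph{informed} once it has visited the exit or has been told where it is. It keeps to its search trajectory until then, and may leave it afterwards. Thus $X(t)$ always denotes the position that the agent would have at time $t$ if there were no exit.

If the exit is at $x$, let $E(\Alg,x)$ be the time at which the last agent arrives there. The \emph{competitive ratio} of $\Alg$ is $\CR(\Alg)=\sup_{|x|>1}E(\Alg,x)/|x|$.

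\subsection{Related work}

Search on a line by one agent goes back to Bellman~\cite{Bellman} and Beck~\cite{Beck}; see also~\cite{AG,BCR}. Chrobak, G\k{a}sieniec, Gorry and Martin~\cite{CGGM} showed that additional F2F agents do not improve on the single-agent ratio $9$. Since its introduction in~\cite{CKK}, the sender/receiver model has been studied on the disk~\cite{GGK} and for moving targets~\cite{JK}. We know of no other proof of the lower bounds of~\cite{CKK}, and of no earlier improvement of them.

The proof in~\cite{CKK} attaches to each agent an asymptotic speed $\limsup_{t\to\infty}|X(t)|/t$ and sets of directly and indirectly known locations. Six lemmas and a corollary bound these sets and convert the bounds into constraints on the speeds. Two separate minimax problems, in two and three variables, then give the constants.

Several of our ingredients come from that proof. These are the placement of the exit at a point about which some agent has no information, the resulting speed limit for the sender, and the distinction between what a receiver learns with and without the sender's help \cite[Lemmas 3.2, 3.5 and 3.8]{CKK}. The simplification comes from measuring how early \emph{points} are visited, regardless of who visits them. This leaves one parameter, whatever the number of agents. We need neither knowledge sets nor a ranking of the agents by speed, and the optimization reduces to completing squares.

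\subsection{Results}

Section~\ref{sec:ub} proves the three upper bounds of~\cite{CKK}: $3+2\sqrt2$ for $n_s=n_r=1$, $5$ for $n_s=1<n_r$, and $5.681319$ for $n_r=1<n_s$. All three algorithms are from that paper. The first two analyses are recalled for completeness. The third is shorter than the original because we write down the trajectories explicitly.

Section~\ref{sec:lb}, which can be read independently, contains the main contribution. It proves the lower bound theorem of~\cite{CKK} in full (Theorem~\ref{thm:lb}), and hence the optimality of $3+2\sqrt2$. It ends with the stronger bound $4.7$ for several receivers (Theorem~\ref{thm:47}), on which nothing else depends. Section~\ref{sec:concl} lists what remains open.

\section{Evacuation algorithms and upper bounds}\label{sec:ub}

We treat the three combinations of agents in turn.

\subsection{One sender, one receiver}

\begin{theorem}[\cite{CKK}]\label{thm:11}
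One sender and one receiver can evacuate with competitive ratio $3+2\sqrt2$.
\end{theorem}

\begin{proof}
Let $v=\sqrt2-1$. The sender searches along $S(t)=vt$ and the receiver along $R(t)=-t$. An exit at $x>0$ is announced at time $x/v$, and the receiver reaches it at time $(1+2/v)x$. An exit at $-x<0$ is found by the receiver, which turns and catches the sender at time $2x/(1-v)$. Both are back at the exit at time $(4/(1-v)-1)x$. In each case the time is $(3+2\sqrt2)x$.
\end{proof}

\subsection{One sender, several receivers}

\begin{theorem}[\cite{CKK}]\label{thm:1n}
One sender and $n_r\ge2$ receivers can evacuate with competitive ratio $5$.
\end{theorem}

\begin{proof}
Two receivers leave in opposite directions at unit speed, while everyone else waits at the origin. If the exit is at distance $x$, its finder is back at the origin at time $2x$, and the sender broadcasts the news. At that moment every agent is within distance $3x$ of the exit.
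\end{proof}

\subsection{Several senders, one receiver}

\begin{theorem}[\cite{CKK}]\label{thm:n1}
For every $q>1$, one receiver and $n_s\ge2$ senders can evacuate with competitive ratio at most
\[
c(q)=1+2q+\frac{2q}{q^2+q-2}.
\]
In particular, they can achieve $c(1.5929)<5.681319$.
\end{theorem}

The substitution $q=\frac{1+v}{1-v}$ turns $c(q)$ into $1+\frac{1+v}{1-v}\cdot\frac{1+4v-v^2}{v(3-v)}$, which is the expression in \cite[Theorem 2.3]{CKK}.

\medskip\noindent
\emph{Idea of the algorithm.} Each half-line has its own sender, and the receiver shuttles between the two. Each outward run of a sender begins in the receiver's company and continues after the receiver has turned back. One family of lines therefore describes the whole search.

\begin{proof}
Put $D=q^2+q-2$, and for $j\in\mathbb Z$ define
\[
\ell_j(t)=(-1)^j(t-2q^j),\qquad \tau_j=q^j+q^{j+1},\qquad r_j=\tau_{j-1}+q^j-q^{j-2}.
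\]
Then $\ell_j(\tau_j)=\ell_{j+1}(\tau_j)$. Also $\tau_{j-1}<r_j<\tau_j$, because $r_j-\tau_{j-1}=(\tau_j-\tau_{j-1})/q$.

The receiver follows $\ell_j$ during $[\tau_{j-1},\tau_j]$, accompanied by all but two of the senders. Of those two, one serves the even $j$ and the other the odd $j$. The sender serving $j$ follows $\ell_j$ during $[r_j,\tau_{j+1}]$, which takes it out to distance $Dq^j$. It then walks back at unit speed until time $r_{j+2}$, when it is at distance $q^{j+1}-q^j$ and thus on $\ell_{j+2}$.\footnote{Indexing by $\mathbb Z$ is a standard convenience; see, e.g.,~\cite{GJK}. To avoid infinitely many initial turns, let each agent move straight to its position at time $1$. No exit can be found by then.}

Let the exit be at $(-1)^jx$, where $Dq^{j-2}<x\le Dq^j$. A sender finds and announces it at time $x+2q^j\le\tau_{j+1}$. The receiver keeps to its trajectory until time $u=\max\{r_{j+1},\,x+2q^j\}$. Since $u\in[r_{j+1},\tau_{j+1}]$, it is then on $\ell_{j+1}$ together with all the other senders, at distance $u-2q^{j+1}$ from the origin on the side opposite the exit. They walk to the exit and arrive at time
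\[
x+2u-2q^{j+1}=\max\bigl\{\,x+2(D+1)q^{j-1},\ \ 3x+2q(2-q)\,q^{j-1}\bigr\}.
\]
Both terms are at most $c(q)x$, since $q^{j-1}<qx/D$, $q(2-q)\le1$ and $3<1+2q$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 3.1]{CKK}}]\label{thm:lb}
Every evacuation algorithm $\Alg$ for one sender and $n_r$ receivers satisfies
\[
\CR(\Alg)\ge\begin{cases}3+2\sqrt2&\text{if } n_r=1,\\ 2+\sqrt5&\text{if } n_r>1.\end{cases}
\]
\end{theorem}

Assume that $\CR(\Alg)$ is finite, fix any $k>\CR(\Alg)-1$, and let $S$ be the sender. For $|x|>1$, let $T(x)$ be the first time at which a search trajectory visits $x$. An exit at $x$ is discovered at time $T(x)$, so $|x|\le T(x)\le(k+1)|x|$. Define
\[
F(x)=T(x)+|x|,\qquad \beta=\liminf_{|x|\to\infty}\frac{F(x)}{|x|}\in[2,\infty).
\]
Thus $F(x)$ is the earliest time at which news from $x$ could be carried to the origin on foot.

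The first lemma says that an agent far to the right must already have news from far to the left, and that this news had to be carried on foot either to that agent or to the sender. Its mirror image holds by symmetry.

\begin{lemma}\label{lm:news}
Let $X$ be any agent and $t$ any time such that $y=(t+X(t))/k>1$. Then $T(-y)\le t$ and
\[
F(-y)\le t-\min\{X(t),S(t)\}.
\]
\end{lemma}

\begin{proof}
Put the exit at $-y$. If $X$ were uninformed at time $t$, it could not reach the exit before time $t+X(t)+y=(k+1)y>\CR(\Alg)\,y$. So $X$ is informed by time $t$, and in particular $T(-y)\le t$.

Let $Y$ be whichever of $X$ and $S$ is informed first, taking $S$ in a tie, and let $u\le t$ be the time at which this happens. Only $S$ can broadcast, so the news reached $Y$ on foot, possibly through F2F relays. It left $-y$ no earlier than $T(-y)$ and arrived at $Y(u)$ at time $u$. Hence $Y(u)+y\le u-T(-y)$, which gives $F(-y)\le u-Y(u)\le t-Y(t)$.
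\end{proof}

Applied to the sender itself, the lemma gives a speed limit.

\begin{lemma}\label{lm:sender}
Let $\sigma=\dfrac{k-\beta}{k+\beta}$. Then $|S(t)|\le(\sigma+o(1))\,t$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $X=S$ in Lemma~\ref{lm:news}, or in its mirror image if $S(t)<0$. By the definition of $\beta$ we get $(\beta-o(1))(t+|S(t)|)/k\le t-|S(t)|$, which rearranges to the claim.
\end{proof}

It remains to apply Lemma~\ref{lm:news} at the points that are visited earliest relative to their distance.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
As $k>\CR(\Alg)-1$ was arbitrary, it suffices to show that $k\ge1+\sqrt5$, and that $k\ge2+2\sqrt2$ if $n_r=1$.

Reflecting the line if necessary, choose a sequence of points $x\to+\infty$ with $F(x)/x\to\beta$. All limits below are along this sequence. For each $x$, let $X$ be an agent that visits $x$ first, and set
\[
t=T(x),\qquad y=\frac{t+x}{k},\qquad s=T(-y).
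\]
Then $t/x\to\beta-1$ and $y/x\to\beta/k$, and Lemma~\ref{lm:news} gives $y\le s\le t$. From the definition of $\beta$ and from $(\beta-2)^2\ge0$ we have
\begin{equation}\label{eq:lim}
\liminf\frac{s+y}{y}\ge\beta,\qquad\qquad \lim\frac ty=\frac{k(\beta-1)}{\beta}\le\frac{k\beta}{4}.
\end{equation}

\emph{Any number of receivers.} Since $X(t)=x>0$, the two lemmas give
\begin{equation}\label{eq:any}
s+y\le t+|S(t)|\le(1+\sigma+o(1))\,t.
\end{equation}
Divide by $y$ and use \eqref{eq:lim} to obtain
\[
4\le(1+\sigma)k=\frac{2k^2}{k+\beta}\le\frac{2k^2}{k+2}.
\]
Hence $(k-1)^2\ge5$, and so $k\ge1+\sqrt5$.

\smallskip
\emph{One receiver.} For each $x$ in the sequence, either
\[
\text{(a)}\quad S(s)=-y\qquad\text{or}\qquad\text{(b)}\quad s+y\le t-x.
\]
Indeed, if $X$ is the sender, then (b) is Lemma~\ref{lm:news}. If $X$ is the receiver and (a) fails, then $X$ itself travels from $-y$ to $x$ during $[s,t]$, which again gives (b). Pass to a subsequence on which the same alternative always holds.

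In case (a), Lemma~\ref{lm:sender} at time $s\le t$ gives $y\le(\sigma+o(1))t$. So by \eqref{eq:lim},
\[
4\le k\beta\sigma=\frac{k\beta(k-\beta)}{k+\beta}\le\frac{k^2}{(1+\sqrt2)^2},
\]
where the last inequality is a rearrangement of $\bigl(k-(1+\sqrt2)\beta\bigr)^2\ge0$. Hence $k\ge2+2\sqrt2$.

In case (b), dividing by $y$ and taking limits gives $\beta\le k(\beta-2)/\beta\le k\beta/8$, because $(\beta-4)^2\ge0$. Hence $k\ge8>2+2\sqrt2$.
\end{proof}

Together with Theorem~\ref{thm:11}, this settles the case of two agents.

\begin{corollary}
The optimal competitive ratio for one sender and one receiver is $3+2\sqrt2$.
\end{corollary}

For several receivers, Czyzowicz et al.\ remarked that $2+\sqrt5$ is not tight. We can improve it by also applying Lemma~\ref{lm:news} at the earlier time $s$.

\begin{theorem}\label{thm:47}
Every evacuation algorithm $\Alg$ for one sender and any number of receivers satisfies $\CR(\Alg)\ge4.7$.
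\end{theorem}

\begin{proof}
Suppose not. Then we may take $k=3.7$ in the preceding proof, whose notation we keep. Put $m=2k/\beta$, so that $x/y\to m/2$ and $t/y\to k-m/2$. Since $y\le s\le t$, we may also assume that $s/y$ tends to a limit $a\ge1$.

Let $P$ and $Q$ be the largest and smallest positions of the search trajectories at time $s$. Lemma~\ref{lm:news} and its mirror image give
\[
F\Bigl(-\frac{s+P}{k}\Bigr)\le s-S(s),\qquad F\Bigl(\frac{s-Q}{k}\Bigr)\le s+S(s).
\]
Here $s+P$ and $s-Q$ tend to infinity, since both are at least $s-|S(s)|$ and $\sigma<1$. Adding the two inequalities therefore yields $2s+P-Q\le(m+o(1))s$. On the other hand, $Q\le-y$ and $P\ge X(s)\ge x-(t-s)$. Thus $x+y-t\le(m-3+o(1))s$. Dividing by $y$, taking limits and writing $d=m-3$, we get
\[
0.3=4-k\le d\,(a-1).
\]
In particular $d>0$. Next, $1+\sigma\le2k/(k+2)<1.3$, so \eqref{eq:any} gives $a+1\le1.3\,(k-m/2)=2.86-0.65\,d$. It follows that
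\[
0.3\le d\,(0.86-0.65\,d)\le\frac{0.86^2}{4\cdot0.65}<0.29,
\]
a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

The lower bounds of~\cite{CKK} follow from one observation: until the sender is informed, news of the exit travels no faster than the agents do. Expressed through first-visit times, this gives the optimal ratio for one receiver, and places the optimal ratio for several receivers in $[4.7,5]$. We have not optimized the constant $4.7$, and whether $5$ is optimal remains open.

With several senders Lemma~\ref{lm:news} no longer applies, since the news can be broadcast from more than one place. In that case the gap left in~\cite{CKK}, between the fully wireless value $3$ and the upper bound $5.681319$, is unchanged.

\begin{thebibliography}{9}

\bibitem{AG}
S.~Alpern and S.~Gal.
\emph{The Theory of Search Games and Rendezvous}.
Kluwer, 2003.

\bibitem{BCR}
R.~A. Baeza-Yates, J.~C. Culberson, and G.~J.~E. Rawlins.
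Searching in the plane.
\emph{Information and Computation}, 106(2):234--252, 1993.

\bibitem{Beck}
A.~Beck.
On the linear search problem.
\emph{Israel Journal of Mathematics}, 2(4):221--228, 1964.

\bibitem{Bellman}
R.~Bellman.
An optimal search.
\emph{SIAM Review}, 5(3):274, 1963.

\bibitem{CGGM}
M.~Chrobak, L.~G\k{a}sieniec, T.~Gorry, and R.~Martin.
Group search on the line.
In \emph{SOFSEM 2015: Theory and Practice of Computer Science}. Springer, 2015.

\bibitem{CKK}
J.~Czyzowicz, R.~Killick, E.~Kranakis, D.~Krizanc, L.~Narayanan, J.~Opatrny, D.~Pankratov, and S.~Shende.
Group evacuation on a line by agents with different communication abilities.
In \emph{ISAAC 2021}, LIPIcs, article 57. Statement numbers refer to arXiv:2109.12676.

\bibitem{GGK}
K.~Georgiou, N.~Giachoudis, and E.~Kranakis.
Evacuation from a disk for robots with asymmetric communication.
In \emph{ISAAC 2022}, LIPIcs, article 19.

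\bibitem{GJK}
K.~Georgiou, C.~Jones, and L.~Krupsky.
Evacuating from eventually emerging targets on the line.
arXiv:2611.20146, 2026.

\bibitem{JK}
K.~Jawhar and E.~Kranakis.
Linear search for capturing an oblivious mobile target in the sender/receiver model.
arXiv:2508.04870, 2025.

\end{thebibliography}

\end{document}
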